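\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\def\eps{\varepsilon}
\def\B{\mathcal B}
\def\M{\mathcal M}

\title{Exact cyclicity of the center graphics $(I^1_{14})$, $(I^1_{6b})$ and $(DI_{2b})$ inside quadratic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $B>\frac12$, the period annulus of the quadratic system $\dot x=-y+Bx^2$, $\dot y=x+xy$ is bounded by a parabola through a nilpotent point at infinity. We determine the cyclicity of this graphic under arbitrary quadratic perturbations, for every such $B$. It equals two for the graphic $(I^1_{14})$, whose finite cyclicity was proved by Roussarie and Rousseau. It equals three for the elliptic graphic $(I^1_{6b})$ and for the degenerate graphic $(DI_{2b})$, along which the equator consists of singular points. The proof uses no blow-up. It rests on sign properties of the first two derivatives of a divergence integral, which are valid for all orbits passing near the nilpotent point.
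\end{abstract}

\section{Introduction}

The program of Dumortier, Roussarie and Rousseau \cite{DRR} approaches Hilbert's 16th problem for quadratic systems through a list of 121 graphics. To prove $H(2)<\infty$ it is enough to know that each of them has finite cyclicity, but to describe the bifurcations one needs the value of the cyclicity. We compute this value for three graphics of the list. They occur in the reversible family
\begin{equation}\label{XB}
X_B:\qquad \dot x=-y+Bx^2,\qquad \dot y=x+xy .
\end{equation}
For $B>\frac12$ the period annulus of the origin is bounded by the invariant parabola $y=\frac{2B-1}2x^2-\frac1{2B}$. Its closure $\Gamma_B$ on the Poincar\'e sphere contains one singular point, which is nilpotent. With the labels of \cite[Theorem 3.1]{RR}, $\Gamma_B$ is $(I^1_{14})$ for $B>1$ (a triple saddle), $(I^1_{6b})$ for $\frac12<B<1$ (a triple elliptic point), and $(DI_{2b})$ for $B=1$ (the equator is a line of zeros).

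The usual tool for such graphics is the blow-up of the family \cite{ZR,RSZ}. Combining it with division in the center ideal, Roussarie and Rousseau \cite{RR} proved that $(I^1_{14})$ has finite cyclicity. Their proof uses a nonvanishing derivative of unspecified order, and so gives no numerical bound. For $(I^1_{6b})$, $(DI_{2b})$ and the hemicycle $(H^3_{13})$ they treated one of the limit periodic sets produced by the blow-up. Recently, Lu \cite{Lu} obtained a non-explicit bound for the hemicycle $(H^3_{14})$, which occurs at $B=0$. The preprint \cite{O} announces a uniform, ineffective bound for the number of limit cycles in every degree. This implies that every graphic has finite cyclicity, but gives no value. We use none of these results.

Our method has three ingredients.
\begin{itemize}
\item The whole graphic lies in one projective chart. There, the passage near the nilpotent point is governed by one scalar equation, whatever singular points are born in the unfolding.
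\item We compute the divergence with respect to the integrating factor of the reversible systems. It is then exactly linear in the three parameters that break the symmetry. This replaces division in the center ideal.
\item Let $\Lambda$ be the integral of this divergence along one turn. In the saddle case, $\Lambda'$ has a fixed sign at the zeros of $\Lambda$. In the other two cases, $\Lambda''$ has a fixed sign at the relevant zeros of $\Lambda'$.
\end{itemize}
Comparing divergence integrals along nested orbits is the classical idea behind the uniqueness theorems for Li\'enard equations \cite{Z,C}, and our treatment of the saddle case adapts it. Most of the work concerns the second derivative.

\begin{theorem}\label{main1}
For every $B>1$, the cyclicity of $\Gamma_B=(I^1_{14})$ inside quadratic systems is exactly $2$.
\end{theorem}

\begin{theorem}\label{main2}
For every $B\in(\frac12,1]$, the cyclicity of $\Gamma_B$ inside quadratic systems is exactly $3$. Thus $(I^1_{6b})$ and $(DI_{2b})$ have cyclicity $3$.
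\end{theorem}

The upper bounds hold with multiplicities, and no resonant value of $B$ is excluded. The hemicycles of \eqref{XB}, which occur for $0\le B\le\frac12$ and include $(H^3_{13})$, are not treated here.

The closest exact results that we know concern hyperbolic polycycles of reversible quadratic systems. They are due to \'Swirszcz \cite{S} and to Mar\'in and Villadelprat \cite{MV}. The values $2$ and $3$ agree with Iliev's conjectural bifurcation diagram \cite{I}, reproduced in \cite{MV}. In that diagram the systems \eqref{XB} with $0<B\le1$ lie on the curve where the outer boundary should have cyclicity three, and Theorem~\ref{main2} confirms this for $B>\frac12$. Three limit cycles were already known to bifurcate from certain reversible period annuli \cite{SZ,Li}, so our main contribution is the upper bounds.

Both theorems are proved in Section~\ref{sec:app}. The sign of $\Lambda''$ is established in Theorem~\ref{concave} of Appendix I. The explicit integrals along the graphic are computed in Appendix II.

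\section{Preliminaries}

\subsection{Cyclicity and normal forms}

\begin{definition}
The \emph{cyclicity} of $\Gamma_{B_0}$ is the least $N$ for which there is $\eta>0$ such that every quadratic field $\eta$-close to $X_{B_0}$ has at most $N$ limit cycles within Hausdorff distance $\eta$ of $\Gamma_{B_0}$ on the Poincar\'e sphere.
\end{definition}

Fix $B_0>\frac12$, and put $b_0=1-B_0<\frac12$ and $z=1+y$. We use two variants of the classical normal forms of quadratic systems (see \cite{Y}).

\begin{lemma}
Up to an affine change of coordinates and a rescaling of time, both close to the identity, every quadratic field close to $X_{B_0}$ has the form
\[
\dot x=1-z+(1-b)x^2-mz^2+\alpha x+\beta xz,\qquad \dot z=xz+ax^2+\gamma,
\]
with $b-b_0,m,\alpha,\beta,a$ small and $\gamma=0$. If $B_0\ne1$, we may require instead that $a=0$ and that $\gamma$ be small.
\end{lemma}

\begin{proof}
Let $X=X_{B_0}$. The tangent space to its orbit under these changes is spanned by $X$ and its brackets with the affine fields. The brackets with $\partial_z$, $x\partial_x$, $z\partial_z$ are $(-1,x)$, $(z-1+B_0x^2,xz)$, $(-z,0)$. Together with $X$, they vary independently the coefficients of $1,z$ in $\dot x$ and of $x,xz$ in $\dot z$.

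The brackets with $\partial_x$, $z\partial_x$, $x\partial_z$ do not affect these four coefficients. Their second components are $z$, $z^2$ and $z-1+b_0x^2$. So they vary independently the coefficients of $z,z^2,1$ in $\dot z$, and also those of $z,z^2,x^2$ if $b_0\neq0$. The implicit function theorem gives the result.
\end{proof}

\subsection{A chart containing the graphic}

Put $u=1/z$, $q=x/z+\gamma/z^2$, $d\tau=z\,dt$ and $c=3-2b$. The system becomes
\begin{equation}\label{sys}
\dot q=-D(q,u),\qquad \dot u=-u\,\ell(q),\qquad \ell=q+aq^2 .
\end{equation}
Its divergence with respect to the area element $\Omega=u^{-2b-1}dq\,du$ is $f=2b\ell-D_q$. In \emph{form I} ($\gamma=0$) we have
\begin{equation}\label{formI}
\begin{gathered}
D=p(q)+u(1-\alpha q)-u^2,\qquad p=m-\beta q+bq^2+aq^3,\\
f=\beta+\alpha u-caq^2 .
\end{gathered}
\end{equation}
In \emph{form II} ($a=0$) we have
\begin{equation}\label{formII}
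\begin{gathered}
D=m+bq^2+u-u^2-qf+\gamma u^2\bigl(\beta+\alpha u-(1-b)\gamma u^2\bigr),\\
f=\beta+\alpha u-c\gamma u^2 .
\end{gathered}
\end{equation}
The \emph{reflection} $(q,\tau)\mapsto(-q,-\tau)$ preserves each form and changes the signs of $\alpha,\beta,a,\gamma$. We put $\eps=|\alpha|+|\beta|+|a|+|\gamma|$.

Let $c_0=3-2b_0$, $\kappa=1/(1-2b_0)$ and $\bar u=1+\kappa$. The unperturbed system has the first integral
\begin{equation}\label{H}
H=u^{-2b_0}\Bigl(\frac{q^2}2-\kappa u\Bigl(1-\frac u{\bar u}\Bigr)\Bigr),\qquad -uH_u=u^{-2b_0}D .
\end{equation}
The graphic is the ellipse $\Gamma=\{q^2=2\kappa u(1-u/\bar u)\}$, and the nilpotent point is the origin. The interior $\Delta$ of $\Gamma$ is filled by the center and its closed orbits. On $\Gamma$ we have $D=\kappa u(1-2u/\bar u)$, so $D\sim\kappa u\sim q^2/2$ at the origin. The next lemma is proved in Appendix II.

\begin{lemma}\label{integrals}
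Let $f_1=\kappa u-c_0q^2$ and $f_2=u^2-ku$, where $k=\bar u(3-4b_0)/(2c_0)>0$. For the unperturbed system,
\[
\iint_\Delta f_1\,\Omega=\iint_\Delta f_2\,\Omega=0,\qquad \int_\Gamma f_1\,d\tau<0,
\]
and $\int_\Gamma f_2\,d\tau$ has the sign of $b_0$.
\end{lemma}

\subsection{The displacement map}

The upper bounds are proved by contradiction. We consider a sequence of systems \eqref{sys} tending to the unperturbed one. Each is given a finite set of limit cycles, of total multiplicity at least three, and these cycles tend to $\Gamma$.

\begin{notation}
The index of the sequence is omitted. Limits and the symbols $o$, $O$ refer to it, and $o$, $O$ are uniform in $q$. Statements are meant for large indices, and we pass freely to subsequences. The letter $C$ denotes positive constants, and $g_1\asymp g_2$ means $1/C\le g_1/g_2\le C$. We write $t^\pm=\max(\pm t,0)$.
\end{notation}

Fix a small $r>0$, depending only on $b_0$, and let $\B=\{|q|\le r,\ 0<u\le r\}$. In $\B$ we have $E:=D_u=1-2u+o(1)\in[\frac12,2]$.

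\begin{lemma}
Each of the cycles crosses $\B$ along a graph over $[-r,r]$ on which $D>0$.
\end{lemma}

\begin{proof}
A cycle close to $\Gamma$ enters $\B$ once, through $q=r$, and leaves it through $q=-r$. Where $D=0$ we have $\dot D=-Eu\ell$. Hence, inside $\B$, the set $\{q>0,\ D\le0\}$ is positively invariant and the set $\{q<0,\ D\le0\}$ is negatively invariant. The cycle therefore meets neither. A point with $q=0$ and $D\le0$ is either singular or flows into the first set.
\end{proof}

We label by $s$ the orbit through $(0,e^{-s})$. Let $s_0\le s_{\max}$ be the extreme labels of the cycles; they tend to $+\infty$. Fix a large $\bar s$, so that the unperturbed closed orbit with this label is close to $\Gamma$. Since $E>0$, we have $D>0$ in the part of $\B$ above the outermost cycle. Thus for every $s\in[\bar s,s_{\max}]$ the orbit crosses $\B$ along an \emph{arc} $u=u(q,s)$, $|q|\le r$, and $v=\log u$ satisfies
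\begin{equation}\label{scalar}
dv/dq=\ell/D .
\end{equation}
We write $d/dq$ for the total derivative along an arc, and $u_0$, $D_0$, etc.\ for values at $q=0$. Note that $u\ge u_0$. Note also that $u$ and $D$ decrease with $s$ at fixed $q$.

Extend the arc backwards and forwards until it meets a small segment $\Sigma\subset\{q=0\}$ around $(0,\bar u)$. Let $h_+(s)$ and $h_-(s)$ be the initial and final points, in the flux coordinate defined on $\Sigma$ by $dh=u^{-2b-1}|D|\,du$. Then $h_\pm'>0$. For a function $F(q,u)$, let $\Lambda_F(s)$ be the integral of $F\,d\tau$ along this whole turn, and put $\Lambda=\Lambda_f$. The formulas of Green and Liouville give
\begin{equation}\label{GL}
h_--h_+=\iint_{\Delta_s}f\,\Omega,\qquad (h_--h_+)'=(e^\Lambda-1)h_+' ,
\end{equation}
where $\Delta_s$ is bounded by the turn and a piece of $\Sigma$.

Since the cycles are isolated, $\eps>0$. We may assume that $f/\eps$ tends to a polynomial $\hat f\ne0$. By Rolle's theorem, $N$ cycles give at least $N-1$ zeros of $\Lambda$ in $[s_0,s_{\max}]$, both counted with multiplicity. We call $s_1$ the smallest zero of $\Lambda$ in this interval.

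\subsection{The first variation}

Along an arc, define
\[
\theta=\frac{uE}D,\qquad J=-\frac{\partial v}{\partial s},\qquad K=\frac{\theta J}D .
\]
By \eqref{scalar}, $J(0)=1$ and $dJ/dq=-\ell K$. Hence $0<J\le1$, and $J$ decreases with $|q|$. We split $\Lambda_F$ as
\[
\Lambda_F=\int_{-r}^r\frac FD\,dq+R_+(-v(r))+R_-(-v(-r)),
\]
where $R_\pm$ are the integrals along the two regular pieces of the turn. Suppose that $F$ converges, with all its derivatives, to a function even in $q$. Then $R_+$ and $R_-$ converge in $C^2$ to the same limit $\hat R$. Differentiation gives
\begin{equation}\label{first}
\Lambda_F'=\int_{-r}^r\Phi_FK\,dq+R_+'J(r)+R_-'J(-r),\qquad \Phi_F=F-\frac{F_uD}E .
\end{equation}
In the same way, the passage time $T=\int_{-r}^r dq/D$ has derivative $T'=\int_{-r}^rK\,dq$.

\begin{lemma}\label{limits}
Let $\hat J(q)\asymp|q|^{4b_0-2}$ be the value of $u^{2b_0}/D$ on $\Gamma\cap\B$. For any choice of $s\in[s_0,s_{\max}]$:
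\begin{enumerate}
\item for fixed $q$ with $0<\pm q\le r$, we have $J(q)/J(\pm r)\to\hat J(q)/\hat J(r)$ and $J(q)\to0$;
\item $T\to\infty$, $T'\to\infty$ and $\int_{-r}^r q^2K\,dq\to0$.
\end{enumerate}
Moreover, $\beta=o(\eps)$.
\end{lemma}

\begin{proof}
The arc lies between two cycles, so it tends to $\Gamma$. The ratio $J(q)/J(\pm r)$ is the derivative of a regular transition map, and its limit is read from \eqref{H}. For $q'$ between $0$ and $q$ we have $J(q)\le J(q)/J(q')\to\hat J(q)/\hat J(q')$, and this is small when $q'$ is small. This proves 1.

So the measure $|\ell|K\,dq=|dJ|$ has mass tending to $2$ and concentrates at $q=0$. This gives the last two limits in 2. The first follows from Fatou's lemma, since $D\sim q^2/2$ on $\Gamma$.

The time spent outside any neighborhood of the origin is bounded, and $f(0,0)=\beta$. Hence $0=\Lambda(s_1)=\beta T+o(\eps T)$, which gives $\beta=o(\eps)$.
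\end{proof}

\subsection{Variational equations in form I}

In form I we write $\Phi=\Phi_f=f-\alpha D/E$, and we put
\[
\chi=\exp\int_0^q\frac{\alpha}E\,dq=1+o(1),\qquad \lambda=2b-\frac\Phi\ell,
\]
\[
W=\frac{\partial\log J}{\partial s},\qquad V=W-\theta J .
\]
We have $dD/dq=\ell(\theta+2b)-f$ and $dE/dq=-\alpha-2u\ell/D$. For $q\neq0$ this yields
\begin{equation}\label{Dtheta}
\frac{d\log(\chi D)}{dv}=\theta+\lambda,\qquad \frac{d\log\theta}{dv}=1-\frac{2u}E-\theta-\lambda .
\end{equation}
Differentiating $d\log J/dq=-\ell uE/D^2$ with respect to $s$, and then using \eqref{Dtheta}, we get
\begin{equation}\label{WV}
\frac{dJ}{dv}=-\theta J,\qquad \frac{dW}{dv}=\theta J\Bigl(1-\frac{2u}E-2\theta\Bigr),\qquad \frac{dV}{dv}=\lambda\theta J .
\end{equation}
Since $W(0)=0$, the last equation integrates to
\begin{equation}\label{V}
V=-\theta_0+2b(1-J)-\int_0^q\Phi K\,dq .
\end{equation}
Finally, $d\Phi/dq=\alpha\Phi/E-2caq-2\alpha\ell\,(b/E+u/E^2)$. Therefore
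\begin{equation}\label{Phi}
\Phi=\chi\Phi_0+O(\eps q^2),\qquad \frac{d\lambda}{dq}=O\Bigl(\frac{|\Phi_0|}{q^2}+\eps\Bigr).
\end{equation}
We put $\theta_1=(1-2b_0)/4$, and we take $r$ so small that $2u/E\le\theta_1$ in $\B$.

\section{Application to the three graphics}\label{sec:app}

\subsection{The upper bound for $(I^1_{14})$}

\begin{theorem}\label{upper2}
If $b_0<0$, at most two limit cycles, counted with multiplicity, bifurcate from $\Gamma$.
\end{theorem}

\begin{proof}
Suppose that there are three, and use form II.

\medskip\noindent{\bf The limit of the divergence.}
By Lemma~\ref{limits}, $\hat f$ is a combination of $u$ and $u^2$. Since $b_0<0$, the densities $u^{-2b-1}$ have a common integrable majorant on bounded sets. So \eqref{GL} at $s=s_0$ gives $\iint_\Delta\hat f\,\Omega=0$. By Lemma~\ref{integrals}, $\hat f$ is a multiple of $f_2$. After a reflection, it is a positive multiple.

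We take $r<k/2$, and so small that the integral of $f_2\,d\tau$ along $\Gamma\setminus\B$ is negative. Then $f$ is a decreasing function of $u$ in $\B$, and $R_++R_-<0$ for $s\in[s_0,s_{\max}]$.

\medskip\noindent{\bf The sign of $\Lambda'$.}
Let $s\in[s_0,s_{\max}]$ be a zero of $\Lambda$. Then $\int_{-r}^rf\,dq/D>0$, and hence $f(u_0)>0$. Put $g=f(u_0)-f(u)\ge0$. This function vanishes to second order at $q=0$, and
\[
\frac{d(gJ)}{dq}=q\bigl(\Phi_f-f(u_0)\bigr)K .
\]
We integrate by parts in \eqref{first}. Dropping the nonnegative terms $f(u_0)T'$ and $[gJ/q]_{-r}^r$, we obtain
\[
\Lambda'\ge\int_{-r}^r\frac{gJ}{q^2}\,dq-C\eps\bigl(J(r)+J(-r)\bigr).
\]
By Lemma~\ref{limits}, for $0<\pm q\le r$ the function $gJ/(\eps q^2J(\pm r))$ has a pointwise limit $\asymp|q|^{4b_0-2}$. This limit is not integrable at $0$. By Fatou's lemma, $\Lambda'(s)>0$.

This holds for every choice of the zero $s$. So $\Lambda$ has only one zero in $[s_0,s_{\max}]$, and it is simple. This is a contradiction.
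\end{proof}

\subsection{The upper bound for $(I^1_{6b})$ and $(DI_{2b})$}

\begin{theorem}\label{upper3}
If $0\le b_0<\frac12$, at most three limit cycles, counted with multiplicity, bifurcate from $\Gamma$.
\end{theorem}

\begin{proof}
Suppose that there are four. We use form I, with $a\ge0$ after a reflection. Now $\Lambda'$ has at least two zeros in $[s_1,s_{\max}]$, counted with multiplicity. So there is $s_*$ in this interval with
\begin{equation}\label{star}
\Lambda'(s_*)=0,\qquad \Lambda''(s_*)\ge0 .
\end{equation}
We shall verify the hypotheses of Theorem~\ref{concave}, which contradicts \eqref{star}. By Lemma~\ref{limits}, $\hat f$ is a combination of $u$ and $q^2$.

\medskip\noindent{\bf A criterion for the limit of the divergence.}
We claim that
\begin{equation}\label{crit}
\text{if $\Lambda=O(\eps)$ uniformly on $[\bar s,s_1]$, then $\hat f$ is a multiple of $f_1$.}
\end{equation}
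Indeed, fix $\sigma\ge\bar s$. Since $h_-(s_0)=h_+(s_0)$, formula \eqref{GL} gives
\[
\Bigl|\iint_{\Delta_\sigma}f\,\Omega\Bigr|\le C\eps\bigl(h_+(s_0)-h_+(\sigma)\bigr).
\]
Divide by $\eps$, pass to the limit, and then let $\sigma\to\infty$. We get $\iint_\Delta\hat f\,\Omega=0$, and Lemma~\ref{integrals} gives \eqref{crit}.

\medskip\noindent{\bf An integral inequality.}
Let $u_*=0$ if $m\ge0$. If $m<0$, let $u_*\in[|m|,2|m|]$ be the small root of $m+u-u^2$. In both cases
\[
m+u-u^2=m^++(u-u_*)(1-u-u_*),
\]
and $u\ge u_0>u_*$ on the arcs, because $D_0>0$. With $\beta_*=\beta+\alpha u_*$ we have
\begin{equation}\label{fstar}
f=\beta_*+\alpha(u-u_*)-caq^2 .
\end{equation}
For fixed $\rho\in(0,r]$, let $T_\rho$, $A_\rho$, $U_\rho$ be the integrals of $1$, $q^2$, $u-u_*$ with respect to $dq/D$ over $[-\rho,\rho]$. We omit the subscript when $\rho=r$. Both $T_\rho$ and $A_\rho$ increase with $s$. Substituting $q=\ell-aq^2$ in the terms $-(\beta+\alpha u)q$ of $D$, we find
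\[
D\ge m^++\tfrac12(u-u_*)+(b-a)q^2-(\beta+\alpha u)\ell .
\]
The integral of $(\beta+\alpha u)\ell\,dq/D$ is $[\beta v+\alpha u]_{-\rho}^\rho=o(1)$. Hence, uniformly in $s\in[\bar s,s_{\max}]$,
\begin{equation}\label{ineq}
m^+T_\rho+\tfrac12U_\rho+(b-a)A_\rho\le2\rho+o(1).
\end{equation}

\medskip\noindent{\bf The size of the parameters.}
We claim that
\begin{equation}\label{size}
\text{if $a=O\bigl(\eps(|m|+|b|)\bigr)$, then $\hat f$ is a multiple of $f_1$.}
\end{equation}
If $m<0$, then $A\le C\int|dv|\le C\log(1/|m|)$. So $|m|A\le m^+T+O(1)$ for both signs of $m$. Under the hypothesis of \eqref{size}, inequality \eqref{ineq} therefore gives
\begin{equation}\label{ineq2}
(|m|+|b|)A+U\le C(1+b^-A).
\end{equation}
Suppose first that $b^-A(s_1)$ is bounded. Then $\Lambda=\beta_*T+O(\eps)$ on $[\bar s,s_1]$, by \eqref{fstar} and \eqref{ineq2}. Since $\Lambda(s_1)=0$ and $T$ increases, $\Lambda=O(\eps)$ on this interval, and \eqref{crit} applies.

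Suppose next that $b^-A(s_1)\to\infty$. Then $b<0$ and $b_0=0$. By \eqref{ineq2}, $m=O(|b|)$, and so $a=O(\eps|b|)$. From $\Lambda(s_1)=0$ we get $|\beta_*|T\le C\eps|b|A$, whence $\beta=O(\eps|b|)$. Thus $|\alpha|/\eps\to1$, and \eqref{GL} at $s_0$ gives
\[
\iint_{\Delta_{s_0}}u\,\Omega\le C|b|\iint_{\Delta_{s_0}}\Omega .
\]
The left side tends to the area of $\Delta$. On the right, the strip $|q|\le\rho$ contributes at most $C\rho|b|\int_0^3u^{2|b|-1}du\le C\rho$, and the rest contributes $o(1)$. As $\rho$ is arbitrary, this case is impossible, and \eqref{size} is proved.

If $b_0>0$, the hypothesis of \eqref{size} always holds. If $b_0=0$, it cannot hold along any subsequence, because $\hat f\ne0$ would then be a multiple of both $u$ and $f_1$. So $a>0$, and
\begin{equation}\label{alt}
f/a\to f_1\quad\text{if }b_0>0,\qquad \eps(|m|+|b|)=o(a)\quad\text{if }b_0=0 .
\end{equation}

\medskip\noindent{\bf Location of the critical orbit.}
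Consider the arc $s=s_*$. By \eqref{first}, \eqref{Phi} and Lemma~\ref{limits}, the equation $\Lambda'(s_*)=0$ implies
\begin{equation}\label{small}
\Phi_0T'=o(\eps),\qquad \int_{-r}^r|\Phi|K\,dq=o(\eps).
\end{equation}
We claim that $\theta_0\to0$. Suppose on the contrary that $\theta_0\ge1/C$, and put $q_1=1/(4T')$. For $|q|\le q_1$ we have $1-J\le2q_1T'=\frac12$. For $|q|\ge q_1/2$ we have $\lambda=2b_0+o(1)$, by \eqref{Phi} and \eqref{small}. By \eqref{Dtheta},
\[
\frac{d\theta}{d|q|}\ge\frac KJ\bigl(\theta_1|\ell|-|\Phi|\bigr)\qquad\text{wherever }\theta\le\theta_1 .
\]
The right side is at least $-2|\Phi|K$ for $|q|\le q_1$, and it is positive for $|q|\ge q_1$. Hence $\theta\ge1/C$ on the whole arc.

Integrating $d(\chi D)/dq=\chi\ell(\theta+\lambda)$ from $\pm q_1/2$, we get $D\ge q^2/C$ for $|q|\ge q_1$. For $|q|\le q_1$ we have $1/D=K/(\theta J)\le CK$. Therefore, at $s_*$,
\[
T\le CT',\qquad A_\rho\le q_1^2T+C\rho\le C\rho+o(1),
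\]
with $C$ independent of $\rho$. By monotonicity and \eqref{ineq},
\[
A_\rho+U_\rho+m^+T_\rho\le C\rho+o(1)\qquad\text{uniformly on }[\bar s,s_*].
\]
At $s_*$ we also have $\Phi_0T=o(\eps)$ and $|\Phi_0-\beta_*|\le C\eps(m^++u_0-u_*)$. Thus $|\beta_*|T_\rho\le\eps(C\rho+o(1))$ at $s_*$, and hence on $[\bar s,s_*]$. By \eqref{fstar},
\[
\int_{-\rho}^\rho\frac{|f|}D\,dq\le\eps\bigl(C\rho+o(1)\bigr)\qquad\text{uniformly on }[\bar s,s_*].
\]
Taking $\rho=r$, we see from \eqref{crit} that $\hat f$ is a multiple of $f_1$. Taking $s=s_1$ and $\rho$ arbitrarily small, we get $\int_\Gamma\hat f\,d\tau=0$. This contradicts Lemma~\ref{integrals}. So $\theta_0\to0$.

\medskip\noindent{\bf The case $b_0>0$.}
By \eqref{alt}, Theorem~\ref{concave} applies to $F=f/a$. It contradicts \eqref{star}.

\medskip\noindent{\bf The case $b_0=0$.}
Here $\alpha$ may be much larger than $a$, so we first remove the term $\alpha u$ from $f$. Let $G=q^2+\alpha q(u-1)+(u-1)^2$, which vanishes only at $(0,1)$. The form $\bigl((u-1)\,dq-q\,du\bigr)/G$ is closed and vanishes on $\Sigma$. So its integral along a turn does not depend on $s$. Along the orbits it equals
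\[
\Bigl(u+\frac{(1-u)p+auq^3}G\Bigr)d\tau .
\]
Hence $\Lambda-\Lambda_{\tilde f}$ is constant, where
\[
\tilde f=\beta-caq^2-\alpha\,\frac{(1-u)p+auq^3}G .
\]
By \eqref{alt}, the last term is $o(a+|\beta|)$ with all its derivatives, on $\B$ and near $\Gamma$. Apply \eqref{first} to $\tilde f/(a+|\beta|)$ at $s_*$. With Lemma~\ref{limits}, this gives
\[
0=\Bigl(\frac\beta{a+|\beta|}+o(1)\Bigr)T'+o(1).
\]
So $\beta=o(a)$, and $F=\tilde f/a$ tends to $-3q^2$. Theorem~\ref{concave} again contradicts \eqref{star}.
\end{proof}

\subsection{The bounds are attained}

\noindent{\it Proof of Theorems \ref{main1} and \ref{main2}.}
By Theorems~\ref{upper2} and \ref{upper3}, it remains to produce the cycles. We use form I with $b=b_0$, a fixed $m$, and $(\alpha,\beta,a)=t(\alpha_1,\beta_1,a_1)$. By \eqref{GL}, the displacement near a closed orbit of the system $t=0$ is $tM+o(t)$, where $M$ is the integral of $(\beta_1+\alpha_1u-c_0a_1q^2)\,\Omega$ over the interior of the orbit. The displacement is analytic. So each sign change of $M$ gives a limit cycle for small $t\neq0$.

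\medskip\noindent{\bf The case $B_0>1$.}
Take $m=0$ and the closed orbits $H=h$, with $h<0$ small. Suppose that $M(h)$ vanishes identically on an interval $(-\eta,0)$. Then so does
\[
M'(h)=\int_{H=h}(\beta_1+\alpha_1u-c_0a_1q^2)\,d\tau .
\]
As $h\to0^-$ the period tends to infinity. The integrals of $u$ and $q^2$ tend to their values on $\Gamma$, because $u+q^2\le CD$ in $\Delta\cap\B$. Hence $\beta_1=0$, and then $\alpha_1=a_1=0$ by Lemma~\ref{integrals}.

So the three integrals forming $M$ are linearly independent on every interval $(-\eta,0)$. At three suitable points of this interval we can therefore prescribe alternating values of $M$. This gives two limit cycles arbitrarily close to $\Gamma$.

\medskip\noindent{\bf The case $\frac12<B_0<1$.}
For $m\ge0$ and $t=0$, a first integral is $H_m=H+mu^{-2b_0}/(2b_0)$. Let $\Delta(h,m)=\{u>0,\ H_m<h\}$. For $m>0$ the function $H_m$ is proper on $u>0$ and has a single critical point. So, for small $h$ and small $m>0$, the boundary of $\Delta(h,m)$ is a closed orbit. It tends to $\Gamma$ as $(h,m)\to0$.

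Fix $h$ and let $m\to0^+$. The integrals of $u\,\Omega$ and $q^2\Omega$ over $\Delta(h,m)$ tend to those over $\Delta(h,0)$. These are finite, because $q^2\le Cu^{2b_0}$ there. The substitution $u^{2b_0}=mw$ and dominated convergence give
\[
\sqrt m\iint_{\Delta(h,m)}\Omega\ \longrightarrow\ \frac1{b_0}\int_0^\infty\sqrt{(2hw-1/b_0)^+}\,\frac{dw}{w^2}=\frac{\pi h^+}{\sqrt{b_0}} .
\]
Take $a_1=1$, $\alpha_1=\kappa-\nu$ and $\beta_1=\mu\sqrt{b_0m}/\pi$. Then $M(h)$ tends to
\begin{equation}\label{limitM}
N(h)+\mu h^+-\nu\iint_{\Delta(h,0)}u\,\Omega,\qquad\text{where } N(h)=\iint_{\Delta(h,0)}f_1\,\Omega .
\end{equation}

For the unperturbed system, $f_1/D$ is bounded in $\B$. The curve $H=h$ is a graph over $0<|q|\le r$, whose height decreases with $h$. So $N$ is $C^1$ near $0$, and $N'=\int_{-r}^rf_1\,dq/D+2\hat R$ along this curve. By Lemma~\ref{integrals}, $N(0)=0$ and $N'(0)<0$. By Lemma~\ref{regular}, $\partial_u(f_1/D)=-E\Phi_{f_1}/D^2>0$ and $\hat R'<0$. Hence $N$ is strictly concave near $0$.

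Choose small $h_1<0<h_2<h_3$. Then $N(h_1)>0$ and $N(h_2)/h_2>N(h_3)/h_3$. So there is $\mu$ with $N(h_2)+\mu h_2>0>N(h_3)+\mu h_3$. For small $\nu>0$, the function \eqref{limitM} has the signs $+,-,+,-$ at $h_1,0,h_2,h_3$. So does $M$ for small $m>0$. This gives three limit cycles arbitrarily close to $\Gamma$.

\medskip\noindent{\bf The case $B_0=1$.}
As $B\to1^-$ we have $X_B\to X_1$ and $\Gamma_B\to\Gamma_1$. So the cycles of the previous case show that the cyclicity of $\Gamma_1$ is at least three. \hfill$\Box$

\section{Appendix I --- The second variation}

\begin{theorem}\label{concave}
Use form I, with $0\le b_0<\frac12$. Let $F$ converge with all its derivatives, on $\overline\B$ and near $\Gamma$, to $f_1$ if $b_0>0$ and to $-3q^2$ if $b_0=0$. Suppose that at $s_*\in[s_0,s_{\max}]$ we have
\[
\Lambda_F'=0,\qquad \theta_0\to0,\qquad \Phi_0T'\to0,\qquad \int_{-r}^r|\Phi|K\,dq\to0 .
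\]
Then $\Lambda_F''(s_*)<0$.
\end{theorem}

The proof occupies this appendix. We work on the half $q\ge0$ of the arc $s=s_*$. By reflection, every estimate also holds on the other half.

\subsection{The scale of the orbit}

By \eqref{V},
\begin{equation}\label{Vlim}
V=2b_0(1-J)+o(1).
\end{equation}
On $\Gamma$, the function $\theta$ tends to $1-2b_0=4\theta_1$ at the origin. Since $\theta_0\to0$, there is a first point $Q>0$ at which $\theta=\theta_1$, and $Q\to0$. On $[0,Q]$ we have $u=o(1)$, so \eqref{WV} gives
\begin{equation}\label{Wpos}
0\le(1-2\theta_1-o(1))(1-J)\le W\le1-J .
\end{equation}
Comparing this with $W(Q)=\theta_1J+(1-4\theta_1)(1-J)+o(1)$, we get
\begin{equation}\label{JQ}
\tfrac23-o(1)\le J(Q)\le\tfrac45+o(1).
\end{equation}
Hence $T'\ge1/(CQ)$, and so $\Phi_0=o(Q)$. By \eqref{Phi} and then \eqref{Dtheta},
\begin{equation}\label{range}
\lambda=2b_0+o(1)\ \text{ on }[Q/2,r],\qquad \theta_1\le\theta\le2\ \text{ on }[Q,r].
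\end{equation}
As $du/dq=\theta\ell/E$, it follows that $0\le du/dq\le8q$ and $u-u_0\le4q^2$ on $[0,r]$.

\subsection{A formula for the second derivative}

Let $L(s)=\int_0^rF\,dq/D+R_+(-v(r))$. Since $\Lambda_F$ is the sum of $L$ and its analogue for the other half, it suffices to prove that $L''(s_*)<0$.

Put $\omega=-\partial_q(\Phi_F/\ell)$, where the partial derivative is taken at fixed $u$. We have
\[
\ell\,\partial_sK=-\frac{d(JW)}{dq},\qquad \partial_u\Phi_F=-D\,(F_u/E)_u,
\]
and $W$ vanishes to second order at $q=0$. Differentiate $L'=\int_0^r\Phi_FK\,dq+R_+'J(r)$, and integrate the term containing $\partial_sK$ by parts. The two terms containing $\partial_u\Phi_F$ combine through $V=W-\theta J$, and we obtain
\begin{equation}\label{second}
\begin{split}
L''={}&-\int_0^r\omega JW\,dq-\int_0^r(F_u/E)_u\,uJV\,dq\\
&+\Bigl[\Bigl(R_+'-\frac{\Phi_F}\ell\Bigr)JW+R_+''J^2\Bigr]_{q=r}.
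\end{split}
\end{equation}

\medskip\noindent{\bf Positivity of $\omega$.}
By Taylor's formula in $q$,
\[
\frac{\Phi_F}\ell=\frac{\phi(u)}q+\psi(u)-q\,\xi(q,u),\qquad \omega=\frac{\phi(u)}{q^2}+\xi+q\xi_q ,
\]
where $\phi,\psi,\xi$ converge with all their derivatives. If $b_0=0$, their limits are $0,0,3$. If $b_0>0$, by \eqref{Phi1} they are
\[
-\frac{\kappa u^2}{1-2u},\qquad 0,\qquad c_0+\frac{\kappa b_0}{1-2u}>2 .
\]
Take $r$ so small that $|d\phi/du|\le\frac18$ on $[0,r]$, and put $\phi_0=\phi(u_0)$. Since $u-u_0\le4q^2$, on the whole arc we have
\[
\omega\ge\frac{\phi_0}{q^2}+1,\qquad \Phi_F\le(1+aq)\phi_0+\psi(u_0)\ell-q^2 .
\]
Insert the second inequality in \eqref{first}, and use $\int_{-r}^r\ell K\,dq=J(-r)-J(r)$. We get
\[
\phi_0\int_{-r}^r(1+aq)K\,dq\ge\int_{-r}^rq^2K\,dq-(\hat R'+o(1))\bigl(J(r)+J(-r)\bigr).
\]
The right side is positive. If $b_0>0$, this is because $\hat R'<0$ by Lemma~\ref{regular}. If $b_0=0$, it follows from Fatou's lemma, since on each half $q^2K/J(\pm r)$ has a pointwise limit $\asymp q^{-2}$. Hence $\phi_0>0$ and $\omega\ge1$.

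\subsection{The elliptic case $b_0>0$}

We examine the three terms of \eqref{second}. Since $J(r)\to0$ and $W(r)\to2b_0$, the boundary term is negative by Lemma~\ref{regular}.

By \eqref{Vlim} and \eqref{JQ}, we have $W\ge V\ge1/C$ on $[Q,r]$, and $V\ge-o(1)$ on $[0,Q]$. Also $(F_u/E)_u\to2\kappa/(1-2u)^2>0$. So the second term is at most $o(Q)$.

By \eqref{Dtheta} and \eqref{range}, $d(\chi D)/dq\ge q/C$ on $[Q/2,r]$. Hence on $[Q,2Q]$ we have $D\ge Q^2/C$ and $-d\log J/dq=\theta\ell/D\le C/Q$. With \eqref{JQ}, this gives $J\ge1/C$ there. Since $W\ge0$ on $[0,r]$, the first term is at most $-Q/C$. Therefore $L''<0$.

\subsection{The degenerate case $b_0=0$}

Here $\theta_1=\frac14$ and $V=o(1)$. The function $W$ may be negative beyond $Q$, and we need a second integration by parts. Put
\[
\delta=\frac{u(Q)}{Q^2},\qquad Y=\chi JD,\qquad \M=\int_Q^r\frac{\omega Y}{q^2}\,dq .
\]
We shall show that the first term of \eqref{second} is at most $-\M/50$, and that the other two are $o(\M)$.

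\medskip\noindent{\bf The ratio $\delta$ tends to zero.}
We have $d(\chi D)/dq=\chi(E\,du/dq+2b\ell-\Phi)$, and $2b\ell-\Phi=o(Q)$ on $[0,Q]$. So, on this interval,
\begin{equation}\label{Dexp}
\chi D=D_0+(1+o(1))(u-u_0)+o(Q^2).
\end{equation}
Suppose that $D_0\ge Q^2/C$. Then $D\ge D_0/2$ on $[0,Q]$, and $u(Q)\le Cu_0$ by \eqref{scalar}. This gives $\frac14=\theta(Q)\le C\theta_0$, which is false. So $D_0=o(Q^2)$. As $D(Q)=(4+o(1))u(Q)$, formula \eqref{Dexp} now gives $\delta\to0$.

\medskip\noindent{\bf Estimates before $Q$.}
On $[Q/2,Q]$ we have $\theta+\lambda\ge-\frac14$. So \eqref{Dtheta} gives
\begin{equation}\label{Dbound}
D\le C\delta Q^2\bigl(u(Q)/u\bigr)^{1/4}.
\end{equation}
The integral of $D\,dv=\ell\,dq$ over this interval is $\asymp Q^2$. By \eqref{Dbound} it is at most $C\delta Q^2(u(Q)/u(Q/2))^{1/4}$. Hence $u(Q/2)\le C\delta^4u(Q)$.

On the same interval, $\frac12\le d\log\theta/dv\le2$ and $u\,dq=D\,du/\ell$. It follows that
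\begin{equation}\label{before}
\theta(Q/2)\le C\delta^2,\qquad \int_0^Qu\,dq\le C\delta^2Q^3 .
\end{equation}
For the integral we used \eqref{Dbound} on $[Q/2,Q]$, and $u\le u(Q/2)$ on $[0,Q/2]$.

Put $J_1=J(Q/2)$. On $[Q/2,Q]$ we have $\frac12\le J\le1$, and hence $\frac14\le-dJ/d\theta\le2$. Together with \eqref{range}, this gives
\begin{equation}\label{J1}
0\le J_1-J\le4\theta\ \text{ on }[Q/2,r],\qquad J_1-J\ge\tfrac1{20}\ \text{ on }[Q,r].
\end{equation}

\medskip\noindent{\bf Estimates beyond $Q$.}
On $[Q,r]$ we have $du/dq\asymp q$, and so $u\asymp\delta Q^2+q^2-Q^2$. Consequently, on this interval,
\begin{equation}\label{after}
\delta\le\min\Bigl(1,\frac u{Q^2}\Bigr)\le\frac{Cu}{q^2},\qquad uJ=\frac{\theta Y}{\chi E}\le CY .
\end{equation}
The limits of $\phi$ and $\xi$, with the bound $du/dq\le8q$, give
\[
\omega=\frac{\phi_0}{q^2}+3+o(1),\qquad \frac{d\omega}{dq}=-\frac{2\phi_0}{q^3}+o\Bigl(\frac1q\Bigr)\qquad\text{on }(0,r].
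\]
Since $\phi_0>0$, we deduce that $\omega\asymp\omega(Q)$ on $[Q/2,2Q]$, and that
\begin{equation}\label{weight}
-\frac d{dq}\Bigl(\frac\omega{\chi\ell}\Bigr)\ge\frac\omega{2q^2}.
\end{equation}
By \eqref{Dtheta} and \eqref{WV}, $d\log Y/dv=\lambda=o(1)$ on $[Q/2,r]$. So on $[Q,2Q]$ we have $Y\ge Y(Q)(u(Q)/u)^{1/2}\ge\delta^{3/2}Q^2/C$. Restricting the integral $\M$ to $[Q,2Q]$, or to $[r/2,r]$, we get
\begin{equation}\label{Mlow}
\M\ge\omega(Q)\,\delta^{3/2}Q/C,\qquad \M\ge J(r)/C .
\end{equation}

\medskip\noindent{\bf The main term.}
On $[Q/2,r]$ put
\[
Z=(J_1-J)Y,\qquad \Theta=V-\lambda(J_1-J).
\]
By \eqref{WV},
\begin{equation}\label{key}
JW=\frac1{\chi\ell}\frac{dZ}{dq}+J\Theta,\qquad \frac{d\Theta}{dq}=-(J_1-J)\frac{d\lambda}{dq}.
\end{equation}
We have $Z\ge0$ and $Z(Q/2)=0$. An integration by parts, with \eqref{weight} and \eqref{J1}, gives
\begin{equation}\label{mainterm}
\int_{Q/2}^r\frac\omega{\chi\ell}\frac{dZ}{dq}\,dq\ge\int_{Q/2}^r\frac{\omega Z}{2q^2}\,dq\ge\frac\M{40}.
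\end{equation}

We next bound $\Theta$ from below. By \eqref{Wpos} and \eqref{before},
\[
\Theta(Q/2)=V(Q/2)\ge-\theta(Q/2)\ge-C\delta^2 .
\]
By \eqref{Phi}, on $[Q/2,r]$ the function $\lambda$ has total variation $o(1)$, and $d\lambda/dq=o(1/Q)$. By \eqref{J1},
\[
\int_{Q/2}^q(J_1-J)\,dq\le4\int_{Q/2}^q\frac E\ell\frac{du}{dq}\,dq\le\frac{Cu}Q .
\]
Hence $\Theta\ge-C\delta^2-o(1)\min(1,u/Q^2)$. Using \eqref{before} on $[Q/2,Q]$ and \eqref{after} on $[Q,r]$, we obtain
\[
\int_{Q/2}^r\omega J\Theta\,dq\ge-C\omega(Q)\,\delta^2Q-o(\M).
\]
The right side is $o(\M)$ by \eqref{Mlow}. Since $W\ge0$ on $[0,Q/2]$, formulas \eqref{key} and \eqref{mainterm} yield $\int_0^r\omega JW\,dq\ge\M/50$.

\medskip\noindent{\bf The remaining terms.}
Since $V=o(1)$, the second term of \eqref{second} is bounded by
\[
o(1)\Bigl(\delta^2Q^3+\int_Q^rY\,dq\Bigr)=o(\M),
\]
by \eqref{before}, \eqref{after} and \eqref{Mlow}. Since $J(r)\to0$ and $W(r)\to0$, the boundary term is $o(J(r))=o(\M)$. Hence $L''<0$, and Theorem~\ref{concave} is proved. \hfill$\Box$

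\section{Appendix II --- Integrals along the graphic}

In this appendix the system is unperturbed.

\begin{proof}[Proof of Lemma \ref{integrals}]
Put $w=u/\bar u$, so that $q^2=2\kappa u(1-w)$ on $\Gamma$. The image of the measure $u\,\Omega$ on $\Delta$ under the map $w$ has density proportional to $w^{1/2-2b_0}(1-w)^{1/2}$. For this measure, the mean of $w$ is $(3-4b_0)/(2c_0)=k/\bar u$, and the mean of $1-w$ is $3/(2c_0)$. The mean of $q^2/u$ on a horizontal chord of $\Delta$ is $\frac23\kappa(1-w)$, so its overall mean is $\kappa/c_0$. Hence both double integrals vanish.

The image of the measure $u\,d\tau=|du/q|$ on $\Gamma$ has density proportional to $w^{-1/2}(1-w)^{-1/2}$. So $w$ has mean $\frac12$. The mean of $f_1/u$ is therefore $\kappa(1-c_0)<0$, and that of $f_2/u$ is $\bar u/2-k=\bar u\,b_0/c_0$.
\end{proof}

\begin{lemma}\label{regular}
Let $0<b_0<\frac12$ and $F=f_1$. Then, in $\B$,
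\begin{equation}\label{Phi1}
\Phi_{f_1}=-c_0q^2-\kappa\,\frac{b_0q^2+u^2}{1-2u}<0 .
\end{equation}
If $r$ is small, then $\hat R'<\Phi_{f_1}/r<0$ at the point $(r,u_r)$ where $\Gamma$ enters $\B$.
\end{lemma}

\begin{proof}
Formula \eqref{Phi1} follows from $D=b_0q^2+u-u^2$ and $E=1-2u$.

On the level $H=h$, the quantity $2\hat R$ is the integral of $(\kappa/q-c_0q/u)\,du$ along the piece outside $\B$, taken from $q=r$ to $q=-r$. Deform this path in the complexified level curve so that it avoids $q=0$. We may then differentiate with respect to $h$ under the integral sign, using $\partial_hq=u^{2b_0}/q$ at fixed $u$, and $\partial_hu_r=-u_r\hat J(r)$. At $h=0$ this gives
\[
\hat J(r)\Bigl(\hat R'-\frac{f_1}r\Bigr)=-\frac12\int\Bigl(\frac{\kappa u^{2b_0}}{q^3}+\frac{c_0u^{2b_0-1}}q\Bigr)du .
\]
On $\Gamma$ we have
\[
\frac{\kappa u^{2b_0}}{q^3}\,du=d\Bigl(\frac{u^{2b_0}}q\Bigr)+(1-2b_0)\frac{u^{2b_0-1}}q\,du .
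\]
Since $f_1-\Phi_{f_1}=\kappa D/E$, we obtain
\[
\hat J(r)\Bigl(\hat R'-\frac{\Phi_{f_1}}r\Bigr)=\Bigl(1+\frac\kappa{1-2u_r}\Bigr)\frac{u_r^{2b_0}}r-4(1-b_0)\int_{u_r}^{\bar u}\frac{u^{2b_0-1}}q\,du,
\]
where $q>0$ in the integral. Let $r\to0$, so that $u_r\sim r^2/(2\kappa)$.

If $b_0>\frac14$, the first term tends to $0$ and the integral has a positive limit. If $b_0\le\frac14$, we use $d(q/u)=-\kappa\,du/(uq)$. It shows that the integral is at least $u_r^{2b_0}\,r/(\kappa u_r)\sim2u_r^{2b_0}/r$, while $1+\kappa\le3<8(1-b_0)$. In both cases the right side is negative for small $r$.
\end{proof}

\end{document}
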